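\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\title[Extremal pairs and cancellation in type $\E_8$]{Extremal pairs and cancellation for Lie algebras of type $\E_8$ over rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prp}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rk}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\El}{\mathrm{El}}
\newcommand{\End}{\mathrm{End}}
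\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Spec}{\mathrm{Spec}}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\bAut}{\mathbf{Aut}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}

\begin{document}

\begin{abstract}
For every Lie algebra $L$ of type $\E_8$ over an arbitrary commutative ring, we show that the scheme of extremal pairs in $L$ is a homogeneous space of type $\E_8/\E_7$. Alsaody and Desmet proved this for Tits--Kantor--Koecher (TKK) algebras over rings containing $\frac16$, and deduced that isomorphic TKK-algebras need not be graded isomorphic. We find the dimension in which this phenomenon begins. If the base ring is Noetherian of dimension at most $5$ and $L$ is Zariski locally split, then the TKK-gradings on $L$ are classified by the Picard group. The bound is optimal: on the split algebra over a smooth affine complex sixfold, the gradings with free top component are classified by the Chow group of zero-cycles. Without local splitness, the classification already fails in dimension $1$.
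\end{abstract}

\maketitle

\section{Introduction}
Groups of type $\E_8$ have no faithful representation smaller than their Lie algebra, which makes them hard to reach by the methods that work for classical groups over rings. For general linear groups, the basic results are those of Serre and Bass: a projective module whose rank exceeds the dimension of the ring splits off a free summand of rank one, and this summand can be cancelled. The aim of this paper is to prove the corresponding results for the inclusion $\E_7\subset\E_8$, with the exact bound for cancellation.

The role of unimodular vectors is played here by extremal elements. Alsaody and Desmet \cite{AD} consider the TKK-algebra $L=L(B)$ of a Brown algebra $B$ with free skew part, over a ring containing $\frac16$. Their main theorem \cite[Theorem 6.6]{AD} identifies a scheme $\bY$ of pairs of extremal elements in $L$ with the quotient of $\bAut(L)$ by a group of type $\E_7$. Each point of $\bY$ gives a grading on $L$. They show that these gradings are all conjugate over a field, but not over the coordinate ring of the complex variety $\bY$ itself, which has dimension $115$.

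We first remove the hypotheses from their theorem: it holds for every Lie algebra of type $\E_8$ over every ring (Theorem \ref{Tquotient}). We then determine the orbits on $\bY$ over rings of low dimension. Let $R$ be Noetherian and let $L$ be Zariski locally split. If $\dim R\le6$, then every invertible module is the top component $L_2$ of some TKK-grading on $L$. If $\dim R\le5$, then $L_2$ determines the grading up to conjugacy (Theorem \ref{Tmain}). Thus Zariski locally trivial torsors of types $\E_7$ and $\E_8$ are in bijection up to dimension $5$.

Neither the bound $5$ nor local splitness can be relaxed. Over a smooth affine complex sixfold there is a Brown algebra with free skew part whose TKK-algebra is split, and which is not isotopic to the split Brown algebra (Proposition \ref{Psix}). In that dimension we classify all gradings with free $L_2$ on the split algebra: the Chern class $c_6(L_1)$ is a complete invariant, and it takes every value (Theorem \ref{Tsix}). For arbitrary $L$, the gradings are conjugate over semilocal rings, but not over a cuspidal curve (Propositions \ref{Psemilocal} and \ref{Pcusp}). We do not know whether the bound $6$ in the existence statement is optimal.

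The split case is related to surjective stability for $K_1$ of Chevalley groups, a subject initiated by Stein \cite{St2}. Plotkin \cite{Plo} treated $\E_6\subset\E_7$ in dimension at most $4$, and Gvozdevsky \cite{Gv1} treated $\mathrm D_5\subset\E_6$ in dimension at most $3$. The reduction of highest weight vectors for $\E_7\subset\E_8$ over rings of low dimension is one of the steps left open in \cite{Gv2}, and Proposition \ref{Psplit} supplies it. In place of weight diagrams we use a general position argument for Bruhat cells, modelled on the stable range theorem of Bass \cite{Bas}. The passage to locally split algebras uses the double ring of Stein \cite{St1}, and patching in the spirit of Plumstead \cite{Plu} and Bak \cite{Bak}. In dimension $6$ we rely on the work of Asok, Fasel, Hoyois and Wendt on affine quadrics \cite{AsF,AHW1,AHW2}. That anisotropy can obstruct cancellation in low dimension is familiar from quadratic forms, see Parimala \cite{Par}.

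Section 2 fixes notation for Lie algebras of type $\E_8$ and their gradings. In Section 3 we find a normal form for extremal elements over any ring. Section 4 contains the quotient theorem and the general position argument. The gradings are classified in Section 5, and Section 6 shows that this classification is sharp.

\subsection*{Conventions and notation}
Rings are commutative and unital, and no integer is assumed invertible unless we say so. Dimension means Krull dimension. Quotients and torsors are taken in the fppf topology. An element of a module is \emph{unimodular} if some linear form maps it to $1$. We write $R_a$ for $R[a^{-1}]$, and number simple roots as in Bourbaki.

\section{Preliminaries: Lie algebras of type $\E_8$ over rings}
\subsection{The split algebra}
Let $\bG^s$ be the Chevalley group scheme of type $\E_8$ over $\Z$, and $L^s$ its Lie algebra. Let $\Phi$ be the root system, normalized by $\langle\gamma,\gamma\rangle=2$, with simple roots $\alpha_1,\dots,\alpha_8$. We fix Chevalley root vectors $e_\gamma$. The elements $h_\gamma=[e_\gamma,e_{-\gamma}]$ span the Cartan subalgebra $\ft$, and $x^\gamma$ denotes the coefficient of $e_\gamma$ in $x$. The root elements $u_\gamma(t)$, $t\in R$, generate the \emph{elementary group} $\El(R)\subseteq\bG^s(R)$.

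Let $\tau$ be the Killing form of $L^s$ divided by $60$, so that $\tau(e_\gamma,e_{-\gamma})=1$ and $\tau(h_\gamma,h_\delta)=\langle\gamma,\delta\rangle$. It is $\bG^s$-invariant, and it is regular over $\Z$ because the root lattice is unimodular.

The highest root $\theta$ is the fundamental weight dual to $\alpha_8$. Put
\[e=e_\theta,\qquad f=e_{-\theta},\qquad h=[e,f],\qquad\Phi_i=\{\gamma\in\Phi\mid\langle\gamma,\theta\rangle=i\}.\]
The cocharacter $\theta^\vee$ defines the \emph{standard grading} $L^s=\bigoplus_{|i|\le2}L^s_i$, whose components have ranks $1,56,134,56,1$. We write $x_i$ for the component of $x$ in degree $i$. The following elementary facts will be used without comment.
\begin{itemize}
\item The maps $\ad_e:L^s_{-1}\to L^s_1$ and $\ad_f:L^s_1\to L^s_{-1}$ are bijective, and $[[e,y],f]=-y$ for $y\in L^s_{-1}$.
\item The set $\Phi_{-1}$ consists of $28$ disjoint pairs with sum $-\theta$.
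\item Each root of $\Phi_0$ is a difference of two roots of $\Phi_0$, and also of two roots of $\Phi_1$. The set $\Phi_1$ spans the root lattice.
\end{itemize}
The centralizer $\bC$ of $\theta^\vee$ is a Levi subgroup of two opposite parabolic subgroups. Their unipotent radicals $\bU^\pm$ have roots $\Phi_{\pm1}\cup\Phi_{\pm2}$. The derived group $\bH$ of $\bC$ is split, simply connected of type $\E_7$, and $\bC=\bH\rtimes\alpha_8^\vee(\Gm)$.

Over fields, the next lemma goes back to \cite{Ste,Hog}.

\begin{Lma}\label{Laut}
The adjoint representation $\bG^s\to\bAut(L^s)$ is an isomorphism.
\end{Lma}
\begin{proof}
By \cite[17.9.5]{EGA} we may work over an algebraically closed field. The map is a closed immersion since $\bG^s$ is adjoint, and $L^s$ has trivial centre.

We show that every derivation $D$ is inner. We may assume that $D$ has weight $\mu$ under the maximal torus. Then $\mu(d)D=[\ad_d,D]=-\ad_{Dd}$ for $d\in\ft$, so we are done unless $\mu$ vanishes on $\ft$. Suppose that it does, and that $\mu\ne0$. As $\mu$ is a difference of two weights, $\langle\mu,\mu\rangle\le8$. Hence the characteristic is $2$ and $\mu=2\gamma$ for a root $\gamma$. Then $D$ kills all $e_\delta$ with $\delta\ne-\gamma$. These generate $L^s$, so $D=0$. If $\mu=0$, subtract some $\ad_d$ so that $D$ kills all $e_{\alpha_i}$, and write $De_{-\alpha_i}=c_ie_{-\alpha_i}$. Applying $D$ to $[h_{\alpha_i},e_{\alpha_j}]=-e_{\alpha_j}$ for adjacent $i,j$ gives $c_i=0$, so again $D=0$.

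Thus $\bAut(L^s)$ is smooth with identity component $\bG^s$. Since $\bG^s$ has no outer automorphisms, each connected component contains an element centralizing $\bG^s$. Such an element commutes with every $\ad_x$, so it is the identity.
\end{proof}

\subsection{Forms and gradings}
\begin{Def}
A Lie algebra $L$ over $R$ is \emph{of type $\E_8$} if $L_S\simeq L^s_S$ for some faithfully flat $R$-ring $S$. It is \emph{locally split} if it is isomorphic to $L^s_R$ locally in the Zariski topology. A \emph{TKK-grading} on $L$ is a $\Z$-grading that becomes isomorphic to the standard one over a faithfully flat $R$-ring.
\end{Def}

By Lemma \ref{Laut}, these algebras are exactly the Lie algebras of the semisimple $R$-groups of type $\E_8$, and $\tau$ descends to each of them. Throughout, $L$ is such an algebra and $\bG=\bAut(L)$. Two gradings on $L$ are conjugate under $\bG(R)$ precisely when the two graded algebras are isomorphic.

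\subsection{Brown algebras}\label{SBrown}
Assume that $6\in R^*$. A Brown algebra $B$ is a form of the split $56$-dimensional structurable algebra $B^s$. Its skew part $B^-$ is an invertible module. We recall from \cite[Sections 3 and 4]{AD} that the TKK-construction gives a graded Lie algebra $L(B)$ with $L(B)_{\pm1}=B$ and $L(B)_{\pm2}=B^-$, compatibly with isomorphisms and base change. Its fibres are simple of dimension $248$, and its automorphism group is semisimple of type $\E_8$. Hence $\ad$ identifies $L(B)$ with the Lie algebra of that group, and $L(B)$ is of type $\E_8$ in our sense.

If $B^-=Rj$, then $B$ carries a Freudenthal triple system $Q(B,j)$, whose similitudes are the autotopies of $B$ \cite[Proposition 4.10]{AD}. Two Brown algebras with free skew parts are isotopic if and only if their TKK-algebras are graded isomorphic \cite[Proposition 7.6]{AD}.

\section{Extremal elements}
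We use the definition of Cohen and Ivanyos \cite{CI}, which is suited to all characteristics, together with the unimodularity condition of \cite{AD}.

\begin{Def}
A unimodular element $x\in L$ is \emph{extremal} if there is a linear form $\rho$ on $L$ such that, for all $y,z\in L$,
\begin{align}
[x,[x,y]]&=2\rho(y)x,\label{E1}\\
[[x,y],[x,z]]&=\rho([y,z])x+\rho(z)[x,y]-\rho(y)[x,z].\label{E2}
\end{align}
An \emph{extremal pair} is a pair $(x,y)$ of extremal elements with $\tau(x,y)=1$.
\end{Def}

Both notions are preserved by isomorphisms and base change.

\begin{Rk}\label{Rtwo}
Applying $\ad_x^2$ to $[y,z]$ shows that \eqref{E1} implies twice \eqref{E2}; this is Premet's identity, see \cite{CSUW}. So if $2$ is not a zero divisor, \eqref{E2} is redundant. If $2\in R^*$, we recover \cite[Definition 5.1]{AD}.
\end{Rk}

\begin{Ex}\label{Ee}
By the grading, $e$ satisfies \eqref{E1} with $\rho=-\tau(e,-)$. It is therefore extremal over $\Z$, and so over every ring. The same holds for $f$, and $p_0=(e,f)$ is an extremal pair.
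\end{Ex}

For vectors in the highest weight orbit, the following normal form is part of the Chevalley--Matsumoto decomposition \cite{Mat}; for explicit quadratic equations on that orbit see \cite{Luz}. The point here is that it follows from \eqref{E2} alone, over any ring.

\begin{Lma}\label{Lnormal}
Let $x\in L^s_R$ be extremal with $x^\theta=1$. Then $x\in\bU^-(R)e$ and $\rho=-\tau(x,-)$.
\end{Lma}
\begin{proof}
Write $L=L^s_R$. We may replace $x$ by any translate under $\bU^-(R)$. The element $\prod_{\gamma\in\Phi_{-1}}u_\gamma(t_\gamma)$ adds $[\sum t_\gamma e_\gamma,e]$ to $x_1$, so we may assume that $x_1=0$. We now compare homogeneous components in \eqref{E2}.

\emph{Step 1.} Let $y,z\in L_{-1}$. Then $[x,y]$ and $[x,z]$ have components only in degrees $1$, $-1$ and $-2$. Degree $1$ gives $\rho(z)[e,y]=\rho(y)[e,z]$, whence $\rho(L_{-1})=0$. If $[y,z]=f$, degree $2$ gives $\rho(f)e=[[e,y],[e,z]]$, which is $-e$ by Example \ref{Ee}. So $\rho(f)=-1$.

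\emph{Step 2.} Let $y=e_\beta$ with $\beta\in\Phi_0$, and $z\in L_{-1}$. Degree $1$ gives
\[[[x_0,y],[e,z]]=-\rho(y)[e,z].\]
Thus $[x_0,y]+\rho(y)h$ annihilates $L_1$. Now $L_0$ acts faithfully on $L_1$. Indeed, let $w\in L_0$ annihilate $L_1$. If $\gamma=\delta'-\delta\in\Phi_0$ with $\delta,\delta'\in\Phi_1$, then $0=[w,e_\delta]^{\delta'}=\pm w^\gamma$. So $w\in\ft$, and $w=0$ because $\Phi_1$ spans the root lattice.

Hence $[x_0,e_\beta]\in Rh$ for all $\beta\in\Phi_0$. The same comparison of coefficients, now within $\Phi_0$, shows that $x_0$ lies in $\ft$ and is killed by $\Phi_0$. Since $h$ is the fundamental coweight dual to $\alpha_8$, we get $x_0=th$ for some $t\in R$. Applying $u_{-\theta}(t)$, we may assume that $x_1=x_0=0$. Step 1 applies to this new element as well.

\emph{Step 3.} Let $y=e_\beta$ and $z=\pm e_{\beta'}$, with $\beta,\beta'\in\Phi_{-1}$ and $[y,z]=f$. Degree $-1$ gives
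\[[[e,y],[x_{-1},z]]+[[x_{-1},y],[e,z]]=-x_{-1}.\]
As $[x_{-1},y]$ and $[x_{-1},z]$ lie in $Rf$, the left-hand side lies in $Re_\beta+Re_{\beta'}$. Using two different pairs $\{\beta,\beta'\}$, we find $x_{-1}=0$.

\emph{Step 4.} Now $x=e+cf$. For $y\in L_1$ and $z\in L_{-1}$, degree $0$ gives $c[[f,y],[e,z]]=0$. Thus $c[L_{-1},L_1]=0$, so $c=0$ and $x=e$.

Finally, for $x=e$, $y\in L_0+L_1+L_2$ and $z\in L_{-1}$, degree $1$ gives $\rho(y)[e,z]=0$. With Step 1, this shows that $\rho=-\tau(e,-)$.
\end{proof}

\begin{Rk}\label{Rchar2}
Let $\beta\in\Phi_0$ and $R\neq0$. By Step 2, $x=e+e_\beta$ is not extremal. But $\ad_x^2=0$ if $2=0$ in $R$. So \eqref{E2} cannot be omitted in general.
\end{Rk}

\begin{Prp}\label{Plocal}
\begin{enumerate}[(i)]
\item Over any ring $R$, every extremal pair $(e,y)$ in $L^s_R$ lies in $\bU^+(R)p_0$.
\item If $R$ is local, then $\El(R)$ acts transitively on the extremal elements and on the extremal pairs of $L^s_R$.
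\end{enumerate}
\end{Prp}
\begin{proof}
In (i) we have $y^{-\theta}=\tau(e,y)=1$. Apply Lemma \ref{Lnormal} with positive and negative roots interchanged, and note that $\bU^+$ fixes $e$.

For (ii) we follow the semilocal argument in \cite{Gv2}. Let $x$ be extremal. If no $x^\gamma$ is a unit, then $x$ reduces to a non-zero element $d\in\ft$ over the residue field. Some root $\gamma$ has $\gamma(d)\ne0$, and then $(u_\gamma(1)x)^\gamma$ is a unit. The Weyl group is transitive on $\Phi$, so we may assume that $x^\theta$ is a unit. Using $\alpha_8^\vee(R^*)$, we may assume that $x^\theta=1$. Now apply Lemma \ref{Lnormal} and (i).
\end{proof}

By localization and descent, $\rho=-\tau(x,-)$ for every extremal element of every $L$. With this value of $\rho$, the identities \eqref{E1} and \eqref{E2} are polynomial equations in $x$. The extremal elements therefore form a locally closed subscheme $\bX$ of the affine space of $L$. The condition $\tau(x,y)=1$ forces $x$ and $y$ to be unimodular, so the extremal pairs form a closed subscheme $\bY$ of the affine space of $L\oplus L$.

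\section{The quotient and its orbits}
\subsection{The homogeneous space}
\begin{Lma}\label{Lstab}
The stabilizer of $p_0$ in $\bG^s$ is $\bH$.
\end{Lma}
\begin{proof}
Over any ring, with orthogonal complements taken for $\tau$, we have $e^\perp=\bigoplus_{i\ge-1}L^s_i$ and $[e,e^\perp]=L^s_1\oplus L^s_2$. Hence
\[L^s_1=[e,e^\perp]\cap f^\perp,\qquad L^s_{-1}=[f,f^\perp]\cap e^\perp,\]
and $L^s_0$ is the orthogonal complement of the other four components. An automorphism fixing $p_0$ thus preserves the grading, and so lies in $\bC=\bH\rtimes\alpha_8^\vee(\Gm)$. The group $\bH$ fixes $p_0$, while $\alpha_8^\vee(\lambda)p_0=(\lambda e,\lambda^{-1}f)$.
\end{proof}

\begin{Thm}\label{Tquotient}
Let $R$ be any ring and $L$ any Lie algebra of type $\E_8$ over $R$. Then $\bY$ is a smooth affine $R$-scheme of relative dimension $115$, on which $\bG$ acts fppf-locally transitively. For each $p\in\bY(R)$, the stabilizer $\bH_p$ is simply connected of type $\E_7$, and $g\mapsto gp$ induces an isomorphism $\bG/\bH_p\to\bY$. If $L$ is locally split, the torsor $\bG\to\bY$ is Zariski locally trivial.
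\end{Thm}
\begin{proof}
Let $L=L^s_R$ and $p=p_0$. By Proposition \ref{Plocal}, the orbit map $\bG^s\to\bY$ is surjective on points with values in local rings. Both schemes are finitely presented, so it has sections Zariski locally. By Lemma \ref{Lstab} it is an $\bH$-torsor. Thus $\bY=\bG^s/\bH$, which is smooth of relative dimension $248-133$.

In general, $(L,p)$ is isomorphic to $(L^s_R,p_0)$ fppf-locally, and even Zariski locally if $L$ is locally split. The assertions follow by descent.
\end{proof}

Each $p=(x,y)\in\bY(R)$ defines a TKK-grading on $L$, with $L_2=Rx$ and $L_{-2}=Ry$. It is obtained by transporting the standard grading along local isomorphisms $(L^s,p_0)\to(L,p)$, which is well defined by Lemma \ref{Lstab}. Conversely, for any TKK-grading, a local generator of $L_2$ and the dual generator of $L_{-2}$ form an extremal pair that gives back the grading.

\begin{Rk}
Let $6\in R^*$ and $L=L(B)$, with $B^-=Rj$ and $j^2=\mu$. In \cite{AD}, pairs are normalized by $[x,[x,y]]=-2x$, which is equivalent to $\tau(x,y)=1$. So $\bY$ is the scheme considered there. The base point $p=(1_+,\mu^{-1}1_-)$ of \cite{AD} has the invariance group of $Q(B,j)$ as its stabilizer \cite[Proposition 6.5]{AD}, and Theorem \ref{Tquotient} specializes to \cite[Theorem 6.6]{AD}. The grading defined by $p$ is the given grading of $L(B)$, since both are the eigenspace decomposition for $[1_+,\mu^{-1}1_-]$. In particular, our TKK-gradings agree with those of \cite{AD}.
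\end{Rk}

\subsection{General position}
In this subsection $L$ is split. Let $|\gamma|$ be the sum of the coefficients of a root $\gamma$ in the simple roots, and define its \emph{level} by
\[\ell(\gamma)=29-|\gamma|\quad(\gamma>0),\qquad\ell(\gamma)=28-|\gamma|\quad(\gamma<0).\]
Then $0\le\ell(\gamma)\le57$, and $\theta$ is the only root of level $0$. A simple reflection $s_\alpha$ changes the level by at most one, and lowers it exactly when $\langle\gamma,\alpha\rangle<0$. Such an $\alpha$ exists whenever $\gamma\ne\theta$.

Let $v$ be extremal over a field. By Proposition \ref{Plocal} and the Bruhat decomposition, $v=c\,ue_\gamma$, where $c\neq0$ is a scalar and $u$ is a product of negative root elements. Then $\gamma$ is the unique root of least level with $v^\gamma\ne0$. We call it the \emph{leading root} of $v$.

\begin{Lma}\label{Lstep}
Let $v$ have leading root $\gamma$ and let $\alpha$ be simple. The leading root of $u_\alpha(t)v$ is $\gamma$ or $s_\alpha\gamma$. For all but at most one $t$, it is the one of smaller level.
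\end{Lma}
\begin{proof}
Write $u=u'u_{-\alpha}(b)$, where $u'$ lies in the group generated by the other negative root groups. That group is normalized by $u_\alpha(t)$. So $u_\alpha(t)v$ has the same leading root as $w=u_\alpha(t)u_{-\alpha}(b)e_\gamma$. The only roots in the $\alpha$-string through $\gamma$ are $\gamma$ and $s_\alpha\gamma$. Put $m=\langle\gamma,\alpha\rangle$. The coefficient in $w$ of the one of smaller level is $(1+bt)^m$ if $m\ge0$, and $\pm t^{-m}$ if $m<0$.
\end{proof}

For $x\in\bX(R)$ and a prime $\fp$, let $\ell(x,\fp)$ be the level of the leading root of $x$ over the residue field $k(\fp)$. The set of $\fp$ with $\ell(x,\fp)\ge m$ is closed, being defined by the $x^\gamma$ with $\ell(\gamma)<m$.

\begin{Prp}\label{Pmove}
Let $R$ be Noetherian, $x\in\bX(R)$ and $n\ge0$. There is a product $g$ of at most $456(n+1)$ root elements such that $\ell(gx,\fp)\le\hgt\fp$ for all primes $\fp$ of height at most $n$.
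\end{Prp}
\begin{proof}
By induction, we may assume that $\ell(x,\fp)\le\hgt\fp$ whenever $\hgt\fp<n$. Put
\[F=\{\fp\mid\hgt\fp\le n\text{ and }\ell(x,\fp)\ge\hgt\fp\}.\]
If $\fp\in F$ has height $m$, every prime strictly contained in $\fp$ has level less than $m$. So $\fp$ is a minimal point of the closed set where the level is at least $m$. Hence $F$ is finite.

Let $\alpha$ be simple. At each $\fp\in F$, Lemma \ref{Lstep} excludes at most one value in $k(\fp)$, and some $t\in R$ avoids all these values. Indeed, list $F$ as $\fp_1,\dots,\fp_r$ with $\fp_i\not\subseteq\fp_j$ for $i<j$. If $t$ is admissible at $\fp_1,\dots,\fp_{j-1}$ but not at $\fp_j$, add to it an element of $\bigcap_{i<j}\fp_i$ outside $\fp_j$.

Replace $x$ by $u_\alpha(t)x$, and consider the \emph{excess} $\max(\ell(x,\fp)-\hgt\fp,0)$ at a prime of height at most $n$. If $\fp\notin F$, the level was less than $\hgt\fp$ and has grown by at most one, so the excess is still zero. If $\fp\in F$ had leading root $\gamma$, then its level has dropped if $\langle\gamma,\alpha\rangle<0$, and otherwise its leading root is unchanged. So no excess increases, and our initial assumption persists.

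We may therefore repeat the operation, recomputing $F$ each time. Running once through the eight simple roots lowers every positive excess. After $57$ such rounds, that is, after $456$ operations, all excesses vanish.
\end{proof}

\begin{Prp}\label{Psplit}
If $R$ is Noetherian of dimension at most $5$, then $\El(R)$ acts transitively on $\bX(R)$ and on $\bY(R)$. In particular, $\bG^s(R)=\El(R)\bH(R)$.
\end{Prp}
\begin{proof}
There is exactly one root of each level up to $5$, namely
\begin{gather*}
\gamma_0=\theta,\qquad\gamma_1=\gamma_0-\alpha_8,\qquad\gamma_2=\gamma_1-\alpha_7,\\
\gamma_3=\gamma_2-\alpha_6,\qquad\gamma_4=\gamma_3-\alpha_5,\qquad\gamma_5=\gamma_4-\alpha_4.
\end{gather*}
Let $x\in\bX(R)$. By Proposition \ref{Pmove}, we may assume that $x^{\gamma_0},\dots,x^{\gamma_5}$ generate the unit ideal.

Put $\gamma_6=\gamma_5-\alpha_2$. Then $\gamma_0,\dots,\gamma_6$ are precisely the roots with $\alpha_3$-coefficient $4$, and $\langle\gamma_i,\gamma_j\rangle=1$ for $i\ne j$. So $u_{\gamma_i-\gamma_j}(t)$ adds $\pm tx^{\gamma_j}$ to $x^{\gamma_i}$, and leaves the other six of these coordinates unchanged. We can thus achieve first $x^{\gamma_6}=1$, and then $x^{\theta}=1$. Lemma \ref{Lnormal} gives $x\in\El(R)e$. The remaining claims follow from Proposition \ref{Plocal}(i) and Lemma \ref{Lstab}.
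\end{proof}

\section{Torsors and gradings}
Let $N$ be an invertible $R$-module. Twisting $\bY$ by $N$, through the action $\lambda(x,y)=(\lambda x,\lambda^{-1}y)$ of $\Gm$, gives a smooth closed subscheme $\bY_N$ of the affine space of
\[M=(L\otimes N^{-1})\oplus(L\otimes N).\]
By the discussion after Theorem \ref{Tquotient}, a point of $\bY_N(R)$ is a TKK-grading on $L$ together with an isomorphism $N\to L_2$. We write $\bY^s$ for the scheme of extremal pairs in $L^s$, and $M^s=L^s_R\oplus L^s_R$.

We need a relative form of Proposition \ref{Psplit}.

\begin{Lma}\label{Lrelative}
Let $R$ be Noetherian of dimension at most $5$, let $I$ be an ideal, and let $A$ be a quotient of $R$. If $p\in\bY^s(A)$ is congruent to $p_0$ modulo $IA$, then there is $g\in\bG^s(R)$ with $g\equiv1\pmod I$ and $gp=p_0$ over $A$.
\end{Lma}
\begin{proof}
The ring $A'=A\times_{A/IA}A$ is finite over $A$, so it is Noetherian of dimension at most $5$. The pair $(p_0,p)$ is a point of $\bY^s(A')$. By Proposition \ref{Psplit}, it equals $\epsilon p_0$ for some $\epsilon\in\El(A')$. The ring $R'=R\times_{R/I}R$ surjects onto $A'$, so $\epsilon$ lifts to $(\epsilon_1,\epsilon_2)\in\El(R')$. Take $g=\epsilon_1\epsilon_2^{-1}$.
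\end{proof}

\begin{Thm}\label{Tmain}
Let $R$ be Noetherian, $L$ locally split, and $N$ an invertible module.
\begin{enumerate}[(i)]
\item If $\dim R\le6$, then $\bY_N(R)\ne\emptyset$.
\item If $\dim R\le5$, then $\bG(R)$ acts transitively on $\bY_N(R)$.
\end{enumerate}
In particular, if $\dim R\le5$, then taking the component $L_2$ gives a bijection from the set of conjugacy classes of TKK-gradings on $L$ to $\Pic(R)$.
\end{Thm}
\begin{proof}
(i) We use induction on $\dim R$, starting from the zero ring. As $\bY_N$ is smooth, we may assume that $R$ is reduced. Choose a non-zero-divisor $a$, and identifications of $L$ with $L^s$ and of $N$ with the free module over $R_a$. By induction, $\bY_N$ has a point over $R/aR$. By smoothness, it lifts to a point $\hat p$ over the $a$-adic completion $\hat R$.

The Noetherian ring $\hat R$ has dimension at most $6$, and $a$ lies in all its maximal ideals. So $\dim\hat R_a\le5$, and Proposition \ref{Psplit} gives
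\[\hat p=u_{\beta_1}(t_1)\cdots u_{\beta_r}(t_r)p_0\qquad\text{with }t_i\in\hat R_a.\]
The right-hand side is a polynomial in the $t_i$, and $\hat R_a=R_a+a^n\hat R$ for every $n$. Replacing the $t_i$ by sufficiently close elements of $R_a$, we obtain $p\in\bY_N(R_a)$ whose image lies in $\hat p+M\otimes\hat R=M\otimes\hat R$. Since $R_a/R\simeq\hat R_a/\hat R$ and $M$ is projective, $p$ lies in $M$. It satisfies the equations of $\bY_N$ because $R\to R_a$ is injective.

(ii) Fix $p\in\bY_N(R)$. By Proposition \ref{Plocal}, there are $a_1,\dots,a_n$ generating the unit ideal such that, over each $R_{a_i}$, the module $N$ is free and $(L,p)\simeq(L^s,p_0)$. We prove the following by induction on $k$.
\begin{quote}
If $J$ is an ideal with $J+(a_1,\dots,a_k)=R$, then every $p'\in\bY_N(R)$ has a $\bG(R)$-translate congruent to $p$ modulo $J$.
\end{quote}
The case $k=0$ is trivial, and the case $k=n$, $J=0$ is (ii).

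Put $a=a_k$ and $A=R/J$, and identify $(L,N,p)$ with $(L^s,R,p_0)$ over $R_a$. Choose $c\ge0$ such that, after inverting $a$, the image of $a^cM$ lies in that of $M^s$, and the image of $a^c\End(L^s_R)$ lies in that of $\End(L)$. Since $R$ is Noetherian, there is $m\ge1$ such that the maps
\begin{equation}\label{Einj}
R\to R_a\times R/a^mR\qquad\text{and}\qquad A\to A_a\times A/a^mA
\end{equation}
are injective. Applying the induction hypothesis to $J+a^{m+2c}R$, we may assume that $p'\equiv p$ modulo this ideal.

By the choice of $c$, there is $w\in M^s$ such that $p''=p_0+a^{m+c}w$ equals $p'$ over $A_a$. As $p''$ equals $p_0$ modulo $a^m$, \eqref{Einj} shows that $p''\in\bY^s(A)$. Lemma \ref{Lrelative} now gives $g_0=1+a^{m+c}v_0\in\bG^s(R)$, where $v_0\in\End(L^s_R)$, with $g_0p''=p_0$ over $A$.

Choose $v\in\End(L)$ equal to $a^cv_0$ over $R_a$, and put $g=1+a^mv$. Then $g=g_0$ over $R_a$, and $g=1$ modulo $a^m$. So $g$ is bijective on every fibre, and it preserves the bracket by \eqref{Einj}. That is, $g\in\bG(R)$. The equality $gp'=p$ holds over $A_a$ and over $A/a^mA$, and hence over $A$. This completes the induction.
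\end{proof}

\begin{Cor}\label{Ctorsor}
For Noetherian $R$, the map $H^1_{\mathrm{Zar}}(R,\bH)\to H^1_{\mathrm{Zar}}(R,\bG^s)$ is bijective if $\dim R\le5$, and surjective if $\dim R\le6$.
\end{Cor}
\begin{proof}
By Lemma \ref{Laut}, the target classifies the locally split algebras $L$. By Theorem \ref{Tquotient}, the reductions of the corresponding torsor to $\bH$ are the points of $\bY(R)$, and they are all Zariski locally trivial. So the fibre over $L$ is $\bY(R)/\bG(R)$.
\end{proof}

\begin{Rk}
Theorem \ref{Tmain}(i) produces gradings with non-free $L_2$, for instance over Dedekind domains with non-trivial class group. These do not come from $\bY(R)$. In \cite[Corollary 7.4]{AD}, one should therefore assume that the component of degree $2$ is free.
\end{Rk}

For arbitrary $L$, we record a direct consequence of Demazure's conjugacy theorem.

\begin{Prp}\label{Psemilocal}
If $R$ is semilocal, then any two TKK-gradings on $L$ are conjugate.
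\end{Prp}
\begin{proof}
The cocharacter of a TKK-grading defines a parabolic subgroup of $\bG$, of a fixed type, together with a Levi subgroup. This pair determines the grading, because the normalizer of the standard pair is $\bC$. Over a semilocal ring, two such pairs are conjugate under $\bG(R)$ \cite[XXVI, 1.8 and 5.2]{SGA3}.
\end{proof}

With Section \ref{SBrown}, we obtain the following.

\begin{Cor}\label{CBrown}
Let $6\in R^*$, and let $B$ and $B'$ be Brown algebras with free skew parts such that $L(B)\simeq L(B')$. Assume that $R$ is semilocal, or that $R$ is Noetherian of dimension at most $5$ and $L(B)$ is locally split. Then $B$ and $B'$ are isotopic.
\end{Cor}

\section{Non-trivial twists}
\subsection{Dimension six}
In this subsection we work over $\C$. Consider the affine quadric
\[Q_{2n}:\ a_1b_1+\dots+a_nb_n=z(1-z),\]
and its subvariety $Z_n\simeq\A^n$ given by $a_1=\dots=a_n=z=0$. In positive codimension, the Chow groups of $Q_{2n}$ are generated by $[Z_n]\in\CH^n(Q_{2n})$. Indeed, the locus $(a_1,\dots,a_n)\ne0$ is an affine bundle over $(\A^n\setminus0)\times\A^1$. Its complement is a complete intersection consisting of $Z_n$ and one other copy of $\A^n$, so the classes of the two copies sum to zero.

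Let $X=\Spec(R)$ be a smooth affine variety of dimension $6$. We call two morphisms from $X$ \emph{homotopic} if they are joined by a chain of morphisms from $X\times\A^1$. We use the following known results.
\begin{enumerate}[(a)]
\item The group $\CH_0(X)$ is divisible, and it is torsion free by Roitman's theorem \cite{BMS}.
\item Stably free $R$-modules of rank $6$ are free \cite{Sus}.
\item Every Zariski locally trivial $\bH$-torsor over $R[t]$ is extended from $R$ \cite[Theorem 3.3.7]{AHW1}.
\item The map $x\mapsto x^*[Z_6]$ is a bijection from the homotopy classes of morphisms $X\to Q_{12}$ to $\CH_0(X)$. This is \cite[Theorem 1]{AsF} together with \cite[Theorem 4.2.2]{AHW1}; the Chow--Witt group appearing there equals $\CH_0(X)$, as the ground field is algebraically closed.
\end{enumerate}

\begin{Prp}\label{Psix}
Let $E$ be an elliptic curve and $X=\Spec(R)=(E\setminus0)^6$. There is a Brown algebra $B$ over $R$ such that $B^-$ is free, $L(B)\simeq L^s_R$, and $c_6(B)\ne0$ in $\CH_0(X)$. In particular, $L(B)$ and $L(B^s_R)$ are isomorphic but not graded isomorphic, and $B$ is not isotopic to $B^s_R$.
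\end{Prp}
\begin{proof}
Identify $L(B^s)$ with $L^s$ over $\C$, and consider the homomorphisms
\[K=\SL_3\times\SL_3\to\G_2\times\G_2\to\Spin_7\times\Spin_7\to\Spin_{14}\to\bG^s,\]
the last one coming from the Levi subgroup of type $\mathrm D_7$. Let $W_1$ and $W_2$ be the natural modules of the two factors of $K$. The natural module of $\Spin_{14}$ restricts to $W_1\oplus W_1^*\oplus W_2\oplus W_2^*\oplus\C^2$. So $K$ is the derived group of a Levi subgroup of type $2\mathrm A_2$ in $\bG^s$.

The group $\bAut(B^s)^\circ$ is simply connected of type $\E_6$, and acts on $B^s$ as the sum of the two $27$-dimensional modules and $\C^2$ \cite{Gar}. In $\E_8$, the subgroups of type $\E_6$ are conjugate, and so are the Levi subgroups of type $2\mathrm A_2$ \cite{Dyn,BC}. After conjugation, we may thus assume that $K$ consists of two factors of the subgroup of type $3\mathrm A_2$ in $\bAut(B^s)^\circ$. Replacing $W_2$ by its dual if necessary, the usual branching rule gives
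\begin{equation}\label{Ebranch}
B^s\simeq(W_1\otimes W_2)\oplus(W_1\otimes W_2)^*\oplus(W_1\oplus W_1^*\oplus W_2\oplus W_2^*)^{\oplus3}\oplus\C^2.
\end{equation}

We have $\G_2/\SL_3\simeq Q_6$, see \cite{AHW2}. Let $P$ be the associated bundle of rank $3$. On the deformation retract $S^6$ of $Q_6(\C)$, it is the tangent bundle with an almost complex structure, which has non-zero Euler class. So $c_3(P)=m[Z_3]$ with $m\ne0$, and $\ch(P)=3+\frac m2[Z_3]$.

Twist $B^s$ by the $K$-torsor $\G_2\times\G_2\to Q_6\times Q_6$. This gives a Brown algebra $\mathcal B$ over $Q_6\times Q_6$. Its skew part is free, because $K$ has no non-trivial characters. The torsor becomes trivial on extending its structure group to $\G_2\times\G_2$, and hence to $\bG^s$. So $L(\mathcal B)$ is split. By \eqref{Ebranch},
\[\ch(\mathcal B)=56\pm\tfrac{m^2}2[Z_3\times Z_3].\]

It remains to pull $\mathcal B$ back to $X$. Since $E^6$ has a non-zero holomorphic $6$-form, its zero-cycles are not supported on a divisor, by the theorem of Mumford and Roitman \cite[Theorem 10.17]{Voi}. So some closed point $(o_1,o_2)$ of $X=X'\times X'$, where $X'=(E\setminus0)^3$, has non-zero class in $\CH_0(X)$.

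Let $\mathfrak m$ be the ideal of $o_i$ in $X'$, and let $a_1,a_2,a_3\in\mathfrak m$ generate $\mathfrak m/\mathfrak m^2$. The ideal $\mathfrak m/(a_1,a_2,a_3)$ equals its square, so it is generated by an idempotent. Lifting this to $z\in\mathfrak m$, we get $z(1-z)=\sum a_jb_j$ for suitable $b_j$. This defines a morphism $\phi_i:X'\to Q_6$ with $\phi_i^{-1}(Z_3)=o_i$ as schemes. Put $B=(\phi_1\times\phi_2)^*\mathcal B$. By (a) and Newton's formula,
\[c_6(B)=-5!\,\ch_6(B)=\mp60m^2[(o_1,o_2)]\ne0.\]
Hence $L(B)_1=B$ is not a free module, which gives the last assertions.
\end{proof}

Thus the bound $5$ is optimal in Proposition \ref{Psplit}, Theorem \ref{Tmain} and Corollaries \ref{Ctorsor} and \ref{CBrown}. The invariant that we have just used turns out to be the only one.

\begin{Thm}\label{Tsix}
Let $X=\Spec(R)$ be any smooth affine complex variety of dimension $6$. Then $c_6(L_1)$ defines a bijection from the set of conjugacy classes of TKK-gradings on $L=L^s_R$ with free $L_2$ to $\CH_0(X)$.
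\end{Thm}
\begin{proof}
By Proposition \ref{Plocal} and Lemma \ref{Lstab}, the map $\bG^s\to\bX$, $g\mapsto ge$, is a Zariski locally trivial torsor under $\bU^+\rtimes\bH$. So each $x\in\bX(R)$ induces a Zariski locally trivial $\bH$-torsor $\eta_x$. If $(x,y)\in\bY(R)$, then $\eta_x$ is the fibre of $\bG^s\to\bY$ over $(x,y)$. The graded algebra defined by $(x,y)$ is therefore the twist of the standard one by $\eta_x$. The class of $\eta_x$ is unchanged when $x$ is translated by $\bG^s(R)$ and, by (c), when $x$ is replaced by a homotopic morphism $X\to\bX$.

Let $V\subset L^s_\C$ be spanned by the $14$ root vectors with $\alpha_1$-coefficient $2$. It is the natural module of $\Spin_{14}$, the derived group of the Levi subgroup with simple roots $\alpha_2,\dots,\alpha_8$. Write $V=\C^7\oplus(\C^7)^*$, with invariant quadratic form $q(w,\omega)=\omega(w)$ and polar form $b_q$. The Levi subgroup has two orbits on $V\setminus0$, the isotropic and the anisotropic vectors. The first contains $e$, and the second contains an element as in Remark \ref{Rchar2}. So the extremal elements of $V$ are its non-zero isotropic vectors.

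Let $v_0=(w_0,\omega_0)$ consist of the first vectors of the standard basis and of its dual. Then
\[\{x\in V\mid q(x)=0,\ b_q(x,v_0)=1\}\simeq Q_{12}\]
is a subvariety of $\bX$. The forms $\tau$ and $b_q$ identify $V$ equivariantly with the span of the opposite root vectors. Under this identification, $x\mapsto(x,v_0-x)$ is a morphism $Q_{12}\to\bY$. Each $x\in Q_{12}(R)$ thus gives a grading with free $L_2$. By (d) and the first paragraph, we obtain a map $\Gamma$ from $\CH_0(X)$ to the set of conjugacy classes of such gradings.

We claim that $\Gamma$ is surjective. Let $(x,y)\in\bY(R)$. The roots of level at most $6$ are $\gamma_0,\dots,\gamma_5$, $\gamma_5-\alpha_2$ and $\gamma_5-\alpha_3$, and all have $\alpha_1$-coefficient $2$. Write $x=\sum_{|i|\le2}x^{(i)}$ according to the $\alpha_1$-coefficient. By Proposition \ref{Pmove}, we may assume that $x^{(2)}\in V_R$ is unimodular. Then $x(t)=\sum_it^{2-i}x^{(i)}$ is unimodular over $R[t]$. Over $R[t,t^{-1}]$ it is a unit multiple of a torus translate of $x$. So it is extremal over $R[t]$, and $x$ is homotopic to $x^{(2)}$.

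We may therefore replace $x$ by a unimodular isotropic vector of $V_R$. Choose an isotropic $x'\in V_R$ with $b_q(x,x')=1$, and write $x+x'=(w,\omega)$. Then $\omega(w)=1$, and $\ker\omega$ is free by (b). So some $g\in\SL_7(R)\subset\Spin_{14}(R)$ maps $x+x'$ to $v_0$. Now $b_q(gx,v_0)=1$, that is, $gx\in Q_{12}(R)$. This proves the claim.

For the grading defined over $Q_{12}$ itself, $c_6(L_1)=n[Z_6]$ for some integer $n$. Hence $c_6\circ\Gamma$ is multiplication by $n$, for every $X$. Proposition \ref{Psix} and the surjectivity of $\Gamma$ force $n\ne0$. By (a), $c_6\circ\Gamma$ is bijective. As $\Gamma$ is surjective, both $\Gamma$ and $c_6$ are bijective.
\end{proof}

\subsection{Algebras that are not locally split}
Finally we show that Proposition \ref{Psemilocal} does not extend to dimension $1$. There is a field $k$ of characteristic zero with a Brown algebra $B_0$ such that the quartic form $\nu$ of $Q(B_0,j)$ is anisotropic. Such algebras are the $56$-dimensional division algebras given by the Cayley--Dickson process; see \cite[Proposition 2.11 and Section 7]{AF} and \cite[Section 2.3]{BDS}.

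\begin{Prp}\label{Pcusp}
Let $R=k[t^2,t^3]$. There is a Brown algebra $B$ over $R$, with free skew part, such that $L(B)\simeq L(B_0\otimes_kR)$ but $B$ is not isotopic to $B_0\otimes_kR$.
\end{Prp}
\begin{proof}
The group $\bAut(B_0)^\circ$ is of type $\E_6$. Choose $D\ne0$ in its Lie algebra and put
\[B=\{b\in B_0[t]\mid b'(0)=Db(0)\}.\]
This is an $R$-subalgebra stable under the involution. It coincides with $B_0\otimes_kR$ over $k[t,t^{-1}]$, and over $k[[t^2,t^3]]$ it is the image of $B_0\otimes_kR$ under $\exp(tD)$. These two rings form a faithfully flat cover of $R$. Hence $B$ is a Brown algebra with $B\otimes_Rk[t]=B_0[t]$. As $Dj=0$, we have $B^-=Rj$.

Let $\Lambda=L(B_0)$, and denote the induced derivation of $\Lambda$ also by $D$. The same cover shows that
\[L(B)=\{l\in\Lambda[t]\mid l'(0)=Dl(0)\}.\]
The algebra $\Lambda$ is spanned by ad-nilpotent elements. Indeed, the elements of $\Lambda_i$ with $i\neq0$ are ad-nilpotent, and $\Lambda_0$ is spanned by the brackets $[x,y]$ with $x\in\Lambda_1$ and $y\in\Lambda_{-1}$. Such a bracket is the degree $0$ component of the ad-nilpotent element $\exp(\ad_x)y$.

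Since $D$ is inner, we can write $D=\sum_i\ad_{n_i}$ with all $\ad_{n_i}$ nilpotent. The automorphism $\prod_i\exp(t\,\ad_{n_i})$ of $\Lambda[t]$ is congruent to $1+tD$ modulo $t^2$. It therefore maps $\Lambda\otimes_kR=\{l\mid l'(0)=0\}$ onto $L(B)$.

Suppose that $\psi:B_0\otimes_kR\to B$ is an isotopy. It extends to an autotopy of $B_0[t]$, which is a similitude with multiplier in $k[t]^*=k^*$. Hence $\nu(\psi(b))$ is constant for every $b\in B_0$. If $\psi(b)$ had positive degree in $t$, its leading coefficient would be a non-trivial zero of $\nu$. So $\psi(B_0)=B_0$, and $B$ contains all constants. This means that $D=0$, a contradiction.
\end{proof}

\end{document}
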